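\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hG}{\widehat{\mathcal{G}}}

\begin{document}

\title{Shortest Simultaneous Confidence Intervals in Gaussian Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shrinkage cannot uniformly improve the standard confidence interval for one
regression coefficient. We show that it can shorten simultaneous intervals for
$p$ coefficients at first order, and we find the optimal intervals. They have
finite-sample simultaneous coverage at every parameter value and never exceed
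the Bonferroni intervals by more than a vanishing amount. For orthogonal
regressors they are asymptotically shortest in a strong sense. If the
standardized coefficients are drawn from any distribution that has negligible
mass beyond a multiple of $\log p$, then every other valid system of intervals
must essentially contain them, even if it is tailored to that distribution.
The average excess length is $O(\log\log p)$, while the length is of order
$\sqrt{\log p}$. For very sparse or uniformly small coefficients the intervals
are on average half as long as the Bonferroni intervals, and no valid system
does better at any parameter value. With $s\geq p^{1/3}$ nonzero coefficients
the optimal half-length is $\sqrt{2\log s}$ instead of $\sqrt{2\log p}$. The
gains persist for well-conditioned designs and, given enough residual degrees
of freedom, for unknown variance.

\emph{MSC Subject Classifications:} Primary 62F25; secondary 62J15, 62C12,
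62C25.

\emph{Keywords:} simultaneous confidence intervals, shrinkage, sparsity,
Bonferroni, post-selection inference, compound decision problem.
\end{abstract}

\section{Introduction}

Penalized estimators can be far more accurate than least squares when many
regression coefficients are small, and one may hope that they also give shorter
confidence intervals. For a single coefficient this hope is unfounded.
P\"{o}tscher and Schneider (2010) computed the shortest fixed-width intervals
based on hard-thresholding, the LASSO and the adaptive LASSO in a Gaussian
regression with orthogonal regressors, and all turned out longer than the
standard interval. The latter is in fact admissible (Joshi (1969)). Related
negative results are known for sparse estimators in general (P\"{o}tscher
(2009)), for high-dimensional regression (Cai and Guo (2017)), and for the
rates attainable in nonparametric problems (Low (1997), Genovese and Wasserman
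(2008)).

The known positive results concern other kinds of confidence statements.
Euclidean confidence balls can be improved through the Stein effect; see the
survey by Casella and Hwang (2012). Intervals can be shortened if coverage is
required only under a parametric prior (Morris (1983), Qiu and Hwang (2007)),
only on average over coordinates (Cai, Low and Ma (2014), Armstrong,
Koles\'{a}r and Plagborg-M{\o}ller (2022)), or only for one coordinate at a
time (Yu and Hoff (2018)). Zrnic and Fithian (2024) reduce the multiplicity
correction for a given selection rule, and Benjamini and Stark (1996) modify
simultaneous intervals so that they exclude zero more often. A statistician who
wants to choose coefficients freely after seeing the data needs coverage of all
$p$ of them at once. The standard solution remains the Bonferroni or
\v{S}id\'{a}k (1967) intervals, whose half-length is about $\sqrt{2\log p}$
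standard errors. For orthogonal regressors the post-selection intervals of Berk
et al.\ (2013) reduce to these as well.

This leaves the question of how short simultaneous intervals can be when no
coverage is given up. We answer it in the orthogonal model of P\"{o}tscher and
Schneider (2010), for large $p$. One might expect a trade-off, with gains at
some configurations of the coefficients paid for at others. Asymptotically
there is none. A single procedure, valid in finite samples, is essentially
contained in every valid competitor (Theorem \ref{opt}). This holds for the
many coordinates with small estimates, and separately for the few with large
estimates. The optimal average length ranges from one half of the Bonferroni
length to all of it, and we compute it in several cases. We are not aware of an
earlier first-order improvement of the Bonferroni intervals that retains
simultaneous coverage at every parameter value.

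The construction combines familiar ideas. Robbins (1951) observed that sums of
coordinatewise risks depend on the parameter only through its empirical
distribution. Maximizing over a confidence set for a nuisance parameter is the
device of Berger and Boos (1994); it was applied to densities by Donoho (1988)
and to priors by Ignatiadis and Wager (2022). The factor $1/2$ is related to
the detection boundary for sparse normal mixtures (Ingster (1997), Donoho and
Jin (2004)). The main new step is the lower bound. We show that all the priors
which the procedure guards against can be merged into one prior that cannot be
distinguished from the true one.

Section 2 defines the model and the intervals. Section 3 contains the results
for known variance, including a closed-form interval for arbitrary designs.
Section 4 treats unknown variance. Proofs are collected in the Appendix.

\section{The Model and Intervals}

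Consider the regression $Y=Z\beta+u$, where $Z$ is a fixed $n\times p$ matrix
of rank $p\geq3$ and $u\sim N(0,\sigma^2I_n)$. Let $\hat\beta$ be the least
squares estimator, let $v_j^2$ be the $j$-th diagonal element of $(Z'Z)^{-1}$,
and put
\[
X_j=\hat\beta_j/(\sigma v_j),\qquad \theta_j=\beta_j/(\sigma v_j).
\]
Then $X\sim N(\theta,\Gamma)$ for a known correlation matrix $\Gamma$, whose
largest eigenvalue we denote by $\lambda$. For orthogonal regressors
$\Gamma=I$ and $\lambda=1$. Fix $0<\alpha<1$. A system of possibly randomized
intervals $C_1,\dots,C_p$ is called \emph{valid} if
\[
\inf_{\theta\in\R^p}P_\theta(\theta_j\in C_j\text{ for all }j)\geq1-\alpha .
\]
Its \emph{mean half-length} is $(2p)^{-1}\sum_j|C_j|$, where $|\cdot|$ is
Lebesgue measure.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function,
and set
\begin{gather*}
\ell=\log p,\qquad t=\sqrt{2\ell},\qquad
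z=\Phi^{-1}\Bigl(1-\frac{\alpha(1-1/\ell)}{2p}\Bigr),\\
\gamma=\frac{\alpha}{8p\ell^2},\qquad r=\sqrt{\lambda\log(20p^6/\alpha)} .
\end{gather*}
The number $z$ exceeds the Bonferroni critical value by $O(\ell^{-3/2})$, and
$z/t\to1$.

For a probability measure $G$ on $\R$ write
\[
f_G(x)=\int\phi(x-\vartheta)\,dG(\vartheta),\quad F_G(A)=\int_Af_G,\quad
T_G(x,u)=\int_{(u,\infty)}\phi(x-\vartheta)\,dG(\vartheta).
\]
If $G$ is the empirical distribution $G_\theta$ of $\theta_1,\dots,\theta_p$,
then $pT_G(x,u)\,dx$ is the expected number of coordinates with $X_j\in dx$ and
$\theta_j>u$. An upper limit need only reach the point where this number
becomes negligible. We therefore define
\[
U_G(x)=\inf\{u\geq x:T_G(x,u)\leq\gamma\}.
\]
The lower limit $L_G(x)\leq x$ is defined in the same way from the mass on
$(-\infty,u)$. Both limits are nondecreasing in $x$, because
$\phi(x-\vartheta)$ increases as $x$ moves towards $\vartheta$. For a class
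$\cH$ of probability measures put
\[
U_\cH(x)=\min\Bigl\{x+z,\sup_{H\in\cH}U_H(x)\Bigr\},\qquad
L_\cH(x)=\max\Bigl\{x-z,\inf_{H\in\cH}L_H(x)\Bigr\},
\]
with both equal to $x$ if $\cH$ is empty. Let
$C_\cH(x)=[L_\cH(x),U_\cH(x)]$ for $|x|\leq\ell$, and $C_\cH(x)=[x-z,x+z]$ for
$|x|>\ell$.

It remains to choose $\cH$ from the data. Let $N(A)=\#\{j:X_j\in A\}$. Let
$\cA$ consist of the intervals, open on the left and closed on the right if
bounded there, with endpoints in $\{k/p:k\in\mathbb{Z},|k|\leq p^2\}\cup
\{\pm\infty\}$. Define
\[
\hG=\Bigl\{H:\bigl|\sqrt{N(A)}-\sqrt{pF_H(A)}\bigr|\leq r
\text{ for all }A\in\cA\Bigr\}.
\]
The proposed intervals are
\[
\hat C_j=C_{\hG}(X_j),\qquad j=1,\dots,p .
\]
The constraints defining $\hG$ and the functional $T_H(x,u)$ are linear in $H$,
so the limits are determined by linear programs over mixing distributions.

We shall compare $\hat C_j$ with a benchmark in which $\hG$ is replaced by the
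nonrandom class
\[
\cN(G)=\Bigl\{H:\bigl|\sqrt{pF_G(A)}-\sqrt{pF_H(A)}\bigr|\leq2r
\text{ for all }A\in\cA\Bigr\}.
\]
If $G\in\hG$, then $\hG\subseteq\cN(G)$ and hence
$\hat C_j\subseteq C_{\cN(G)}(X_j)$ for all $j$.

\section{Confidence Intervals: Known-Variance Case}

\subsection{Coverage in finite samples}

\begin{theorem}\label{valid}
For every design and every $p\geq3$ the system $(\hat C_j)$ is valid, and
$\hat C_j\subseteq[X_j-z,X_j+z]$. Moreover, for every $\theta$, with
probability at least $1-\alpha/p^2$,
\[
\hat C_j\subseteq C_{\cN(G_\theta)}(X_j)\quad\text{for all }j .
\]
\end{theorem}

No assumption on $\theta$ is made. Even where nothing can be gained, the
intervals exceed the Bonferroni intervals by at most $O(\ell^{-3/2})$.

\subsection{The intervals are shortest}

Let $P_G$ denote the law under which the $\theta_j$ are independent with
distribution $G$ and $X\sim N(\theta,I)$ given $\theta$. This law is used to
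compare lengths. Coverage is still required at every fixed $\theta$. The next
theorem is our main result.

\begin{theorem}\label{opt}
Let $\Gamma=I$ and $0<\varepsilon<1$. There are constants $K_1,K_2,p_0$,
depending only on $\alpha$ and $\varepsilon$, such that the following holds for
$p\geq p_0$ and
\[
h=K_1\frac{\log\log p}{\sqrt{2\log p}} .
\]
Let $G$ be any probability measure on $\R$, and let $(C_j)$ be any valid
system, possibly depending on $G$. Write $L=L_{\cN(G)}$, $U=U_{\cN(G)}$ and
$\bar C_j=C_{\cN(G)}(X_j)$. Then, with $P_G$-probability at least
$1-\alpha-K_2\ell^{-1/2}$, the following three statements hold together.

(a) $\hat C_j\subseteq\bar C_j$ for all $j$.

(b) For every interval $A\subseteq[-\ell,\ell]$ of length at least $1/\ell$,
all but at most $N(A)/\ell+p^\varepsilon$ of the indices $j$ with $X_j\in A$
satisfy
\begin{equation}\label{contain}
C_j\supseteq[\,L(X_j+h)+h,\ U(X_j-h)-h\,].
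\end{equation}

(c) The part of $\bar C_j$, and hence of $\hat C_j$, that the competitor omits
satisfies
\[
\frac1p\sum_{j=1}^p|\bar C_j\setminus C_j|\leq
K_2\Bigl(\log\log p+t\,G\{|\vartheta|>\ell/2\}\Bigr).
\]
\end{theorem}

The lengths are of order $t$, by Proposition \ref{lower} below. Part (c) thus
shows that $(\hat C_j)$ has asymptotically minimal mean half-length whenever
$G\{|\vartheta|>\ell/2\}\to0$, where $G$ may depend on $p$. This covers every
fixed $G$. It also covers every sequence of priors with $G\{0\}\to1$, however
large the nonzero coefficients are.

Part (b) is finer, since a mean over all coordinates says nothing about the few
large estimates that are usually reported. It shows that a competitor cannot
improve on $(\hat C_j)$ in any subrange of $[-\ell,\ell]$ that holds many more
than $p^\varepsilon$ observations, apart from shifts by $h\to0$. A competitor
cannot do so even by accepting longer intervals elsewhere.

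\begin{remark}
(i) The probability $1-\alpha$ in Theorem \ref{opt} cannot be raised, since a
valid system may report empty intervals with probability $\alpha$.

(ii) The proof uses only that $(C_j)$ has simultaneous coverage $1-\alpha$
under $P_H$ for every $H$. Relaxing validity to this nonparametric empirical
Bayes requirement therefore brings no further gain.

(iii) At a fixed $\theta$, Theorem \ref{valid} bounds $\hat C_j$ by the
benchmark for $G_\theta$. By Theorem \ref{opt}, no valid system can improve
appreciably on this benchmark at parameter vectors resampled from the
coordinates of $\theta$.
\end{remark}

\subsubsection{Asymptotic behavior of the length}

We now evaluate the length. All limits are for $p\to\infty$, and $\theta$ and
$\Gamma$ may depend on $p$. On the scale $t$ the Bonferroni half-length is $1$.
Define
\[
\rho(a)=\frac{1-a}{2\sqrt{1-2a}}\quad(0\leq a<1/3),\qquad
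\rho(a)=\sqrt a\quad(1/3\leq a<1).
\]

\begin{theorem}\label{length}
In (a) and (b) assume $\lambda=p^{o(1)}$.

(a) Suppose that all but $p^{o(1)}$ coordinates satisfy $|\theta_j|\leq m_p$,
where $m_p=o(t)$. Then the mean half-length of $(\hat C_j)$ is at most
$(1/2+o_P(1))t$.

(b) Suppose that $\theta$ has at most $p^a$ nonzero coordinates, $0\leq a<1$.
Then the mean half-length of $(\hat C_j)$ is at most $(\rho(a)+o_P(1))t$. The
intervals with $4t\leq|X_j|\leq\ell$ all have half-length at most
$(\sqrt a+o_P(1))t$.

(c) Let $\Gamma=I$. Under $P_G$ the mean half-length of $(\bar C_j)$, divided
by $t$, converges in probability to $\tau/\sqrt{1+\tau^2}$ if $G=N(0,\tau^2)$
with $\tau\geq1$, and to $1$ if $G$ is a fixed Laplace distribution.
\end{theorem}

The matching lower bounds for (a) and (b) hold at fixed parameter values.

\begin{proposition}\label{lower}
Let $\Gamma=I$, let $0<\varepsilon<1/2$, and let $(C_j)$ be valid for each $p$.

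(a) Uniformly in $\theta\in\R^p$, with $P_\theta$-probability at least
$1-\alpha-o(1)$, all but $\varepsilon p$ of the intervals $C_j$ contain both
points $\theta_j\pm(1/2-\varepsilon)t$.

(b) Let $\varepsilon^2<a<1$. There is a $\theta$ with at most $p^a$ nonzero
coordinates at which, with probability at least $1-\alpha-o(1)$, all but
$\varepsilon p$ of the intervals contain both points
$\pm(\sqrt a-\varepsilon)t$.
\end{proposition}

Thus a factor of two is the largest gain possible at any parameter value, and
it is attained in the situation of Theorem \ref{length}(a). With $s=p^a$
nonzero coefficients and $a\geq1/3$, the optimal mean half-length in the worst
case is $\sqrt{2\log s}$. This is the Bonferroni value for $s$ parameters, and
it is attained without knowing $s$ and without assuming sparsity for coverage.
For $0<a<1/3$ we have not computed the worst-case constant. It lies between
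$\max(1/2,\sqrt a)$ and $\rho(a)$, which differ by less than $7$ percent.

By Theorem \ref{opt} the constants in Theorem \ref{length}(c) are optimal too.
For a normal prior with $\tau\geq1$ the constant is that of the simultaneous
credible intervals of a Bayesian who knows the prior, so frequentist validity
costs nothing at first order. Under the Laplace prior associated with the LASSO,
the Bonferroni intervals cannot be improved at first order.

\subsection{A simple confidence interval}

The factor $1/2$ has an elementary explanation. The reflected vector
$2\theta-X$ has the same distribution as $X$, so its largest coordinate cannot
much exceed that of $X$. This gives intervals in closed form.

\begin{proposition}\label{reflect}
Let $X\sim N(\theta,\Gamma)$ for any correlation matrix $\Gamma$, possibly
singular or unknown, and let $z_0=\Phi^{-1}(1-\alpha/2)$. Then the intervals
\begin{equation}\label{mid}
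\Bigl[\frac{X_j+\min_iX_i}{2}-z_0,\ \frac{X_j+\max_iX_i}{2}+z_0\Bigr],
\qquad j=1,\dots,p,
\end{equation}
form a valid system.
\end{proposition}

These intervals are centered at a ridge-type estimator that shrinks halfway to
the midrange, and they use the unadjusted normal quantile. For $p=1$ they would
reduce to the standard interval. At $\theta=0$ their half-length is at most
$\frac12\max_j|X_j|+z_0$, so the multiplicity term is halved for every design.
For $\Gamma=I$, $p=10^6$ and $\alpha=0.05$ the half-length at $\theta=0$ is
about $4.4$, compared with $5.45$ for Bonferroni. Unlike $\hat C_j$, however,
all of them become long if one coefficient is large.

\section{Confidence Intervals: Unknown-Variance Case}

Let $\hat\sigma^2$ be the usual residual variance estimator, with $\nu=n-p\geq1$
degrees of freedom. Put $\tilde X_j=\hat\beta_j/(\hat\sigma v_j)$, and let
$\tilde C_j$ be the interval $\hat C_j$ computed from $\tilde X$ instead of $X$.
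The interval for $\beta_j$ is then $\hat\sigma v_j\tilde C_j$.

\begin{theorem}\label{unknown}
(a) Suppose $p\to\infty$ and $\nu/p\to\infty$. Then the intervals
$\hat\sigma v_j\tilde C_j$ have simultaneous coverage at least $1-\alpha-o(1)$,
uniformly in $\beta$, $\sigma$ and the design. Parts (a) and (b) of Theorem
\ref{length} hold for $(\tilde C_j)$, with $\tilde X$ in place of $X$.

(b) For every $\nu\geq1$, form the intervals (\ref{mid}) from $\tilde X$, with
$z_0$ replaced by the $1-\alpha/2$ quantile of Student's distribution with $\nu$
degrees of freedom, and multiply them by $\hat\sigma v_j$. They cover all
$\beta_j$ with probability at least $1-\alpha$.
\end{theorem}

\subsection{Discussion}

A system that is valid for unknown variance is also valid for each known
variance, with the residuals acting as randomization. Our lower bounds therefore
apply to it, and the constants $1/2$ and $\sqrt a$, $a\geq1/3$, remain optimal
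for orthogonal regressors in the setting of Theorem \ref{unknown}(a).

The results have limits. The optimality statements are asymptotic, their error
terms decay slowly, and the constants in $r$ and $\gamma$ were chosen for ease of
proof and not for moderate $p$. Theorem \ref{opt}(b) makes no claim about
ranges holding fewer than $p^\varepsilon$ observations. For non-orthogonal
regressors we prove validity and the gain over Bonferroni, but not optimality.

\appendix

\section{Appendix}

Statements about upper limits have mirror images for lower limits, which we use
without separate proof. We begin with the counts $N(A)$.

\begin{lemma}\label{counts}
For every $\theta$ and $\Gamma$ we have
$P_\theta(G_\theta\notin\hG)\leq\alpha/(2p^2)$. For $\Gamma=I$ and every $G$ we
have $P_G(G\notin\hG)\leq\alpha/(2p^2)$.
\end{lemma}

\begin{proof}
We use Theorem 1 of Chen, Dafnis and Paouris (2015): if $X$ is Gaussian with
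correlation matrix $\Gamma\leq\lambda I$, then
$E\prod_j\psi_j(X_j)\leq\prod_j(E\psi_j(X_j)^\lambda)^{1/\lambda}$ for
nonnegative measurable $\psi_j$. Fix $A\in\cA$ and put
$\mu=E_\theta N(A)=pF_{G_\theta}(A)$. For real $b$ the inequality gives
\[
E_\theta\exp(bN(A)/\lambda)\leq\exp(\mu(e^b-1)/\lambda).
\]
By Chernoff's bound, $P_\theta(N(A)\geq k)$ for $k\geq\mu$ and
$P_\theta(N(A)\leq k)$ for $0\leq k\leq\mu$ are at most
$\exp(-(k\log(k/\mu)-k+\mu)/\lambda)$. Since
$k\log(k/\mu)-k+\mu\geq(\sqrt k-\sqrt\mu)^2$, the constraint for $A$ fails with
probability at most $2e^{-r^2/\lambda}=\alpha/(10p^6)$. There are at most $5p^4$
intervals in $\cA$. Under $P_G$ the count $N(A)$ is binomial with mean
$pF_G(A)$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valid}]
Put $G=G_\theta$. Since $T_G(x,u)$ is right-continuous in $u$, we have
$T_G(x,U_G(x))\leq\gamma$. Using only the marginal laws of the $X_j$,
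\[
\sum_jP_\theta\bigl(|X_j|\leq\ell,\ \theta_j>U_G(X_j)\bigr)
=p\int_{-\ell}^{\ell}T_G(x,U_G(x))\,dx\leq2\ell p\gamma=\frac{\alpha}{4\ell}.
\]
The same bound holds for the lower limits. If $G\in\hG$, none of these events
occurs, and $\max_j|X_j-\theta_j|\leq z$, then all coordinates are covered. The
probability of noncoverage is thus at most
\[
\frac{\alpha}{2p^2}+\frac{\alpha}{2\ell}+\alpha\Bigl(1-\frac1\ell\Bigr)\leq\alpha .
\]
The inclusions follow from the definitions and Lemma \ref{counts}.
\end{proof}

The next three lemmas prepare the proof of Theorem \ref{opt}, so $\Gamma=I$ and
$r^2=O(\ell)$ there. In these lemmas and that proof, $c$ and $C$ denote positive
constants depending only on $\alpha$ and $\varepsilon$, and $p$ is large,
uniformly in $G$.

\begin{lemma}\label{bayes}
Let $\Gamma=I$ and let the $\theta_j$ have independent priors. Let
$Q_j=Q_j(\cdot\mid X_j)$ be the posterior of $\theta_j$. For every valid system
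and every $M>0$, under the resulting joint law,
\[
P\Bigl(\sum_jQ_j(\R\setminus C_j)\geq M\Bigr)\leq\frac{\alpha}{1-e^{-M}} .
\]
\end{lemma}

\begin{proof}
Given $X$ and the randomization, the $\theta_j$ are independent. The conditional
coverage probability is therefore
$\prod_jQ_j(C_j)\leq\exp(-\sum_jQ_j(\R\setminus C_j))$. The unconditional
probability of noncoverage is at most $\alpha$.
\end{proof}

We use three elementary facts. Splitting the mixture integral according to
whether $|x-\vartheta|\leq t$ gives, for all $G$ and $d=|x-y|$,
\begin{equation}\label{smooth}
f_G(x)\leq e^{dt+d^2/2}f_G(y)+1/p .
\end{equation}
For $H\in\cN(G)$ and $A\in\cA$, and for any $\lambda$,
\begin{equation}\label{band}
p\,|F_H(A)-F_G(A)|\leq4r\sqrt{pF_G(A)}+4r^2 .
\end{equation}
Finally, for numbers $f>0$ and $f+w\geq0$,
\begin{equation}\label{hell}
(\sqrt{f+w}-\sqrt f)^2\leq\min(w^2/f,|w|).
\end{equation}

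The following lemma says that the benchmark reaches a distance of order $t$
beyond any point near which there are polynomially many observations.

\begin{lemma}\label{gap}
Let $\delta=\varepsilon/32$. If $f_G(x)\geq p^{8\delta-1}$, then
$U_{\cN(G)}(x)\geq x+\delta t$.
\end{lemma}

\begin{proof}
Put $b=x+\delta t$ and $m=p^{2\delta^2-1}$. Let $H$ be the mixture of $G$ and a
point mass at $b$, with weights $1-m$ and $m$. For $u<b$ we have
$T_H(x,u)\geq m\phi(\delta t)\geq cp^{\delta^2-1}>\gamma$, so $U_H(x)\geq b$.
As $z\geq\delta t$, it suffices to show that $H\in\cN(G)$.

For $|y-b|\leq2\delta t$, inequality (\ref{smooth}) gives
$f_G(y)\geq(f_G(x)-1/p)p^{-6\delta-9\delta^2}\geq p^{\delta-1}$. Apply
(\ref{hell}) with $f=(1-m)f_G(y)$ and $w=m\phi(y-b)$, using the first bound on
this range of $y$ and the second outside it. We obtain
\[
\bigl\|\sqrt{f_H}-\sqrt{(1-m)f_G}\bigr\|_2^2
\leq2m^2p^{1-\delta}+2m\Phi(-2\delta t)=o(1/p).
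\]
Also $\|\sqrt{(1-m)f_G}-\sqrt{f_G}\|_2\leq m=o(p^{-1/2})$. Since
$|\sqrt{F_H(A)}-\sqrt{F_G(A)}|\leq\|\sqrt{f_H}-\sqrt{f_G}\|_2$ for every $A$, it
follows that $H\in\cN(G)$.
\end{proof}

Members of $\cN(G)$ are constrained only through counts, and they may be far
from $G$ in total variation. The next lemma passes from counts to densities. It
also shows that $H-G$ can be cut off smoothly without destroying the
cancellations in $f_H-f_G$.

\begin{lemma}\label{local}
Let $\chi(\vartheta)=\exp(-\vartheta^2/(2\ell^6))$, let $H\in\cN(G)$, and put
\[
g_H(x)=\int\chi(\vartheta)\phi(x-\vartheta)\,d(H-G)(\vartheta).
\]
Then $\int_{|x|>\ell^5}|g_H|\leq p^{-2}$, and
\begin{equation}\label{point}
|g_H(x)|\leq C\ell^3\bigl(\sqrt{f_G(x)/p}+1/p\bigr)\qquad\text{for }|x|\leq\ell^5 .
\end{equation}
\end{lemma}

\begin{proof}
If $|\vartheta|>\ell^5/2$, then $\chi(\vartheta)\leq e^{-\ell^4/8}$. Otherwise
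$\phi(\cdot-\vartheta)$ has mass at most $2\Phi(-\ell^5/2)$ outside
$[-\ell^5,\ell^5]$. This proves the first claim.

Fix $|x|\leq\ell^5$. The function $g=f_H-f_G$ is entire and satisfies
$|g(w)|\leq\exp((\mathrm{Im}\,w)^2/2)$. Hence its primitive
$\Psi(w)=\int_x^wg$ is bounded by $1$ on the disc $|w-x|\leq1/\ell$.

For real $w$ in this disc, round $x$ and $w$ to multiples of $1/p$. This changes
$\Psi(w)$ by at most $2/p$, and turns it into $\pm(F_H-F_G)(A)$ for some
$A\in\cA$, or into zero. By (\ref{smooth}) we have $F_G(A)\leq C(f_G(x)+1/p)$.
So (\ref{band}) gives
\[
|\Psi(w)|\leq B:=C\ell\bigl(\sqrt{f_G(x)/p}+1/p\bigr)
\]
on the real diameter of the disc, where we may assume $B\geq1/p$.

The two-constants theorem (Ransford (1995), Section 4.3), applied in each
half-disc, yields $|\Psi(w)|\leq B^{1-\omega(w)}$. Here $\omega(w)$ is the
harmonic measure of the circular arc. For $|w-x|\leq2\ell^{-2}$ we have
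$\omega(w)\leq C\ell\,|\mathrm{Im}\,w|\leq C/\ell$, so that
$|\Psi(w)|\leq Bp^{C/\ell}\leq CB$. Cauchy's estimate for $g=\Psi'$ now gives
\[
|g(x+i\xi)|\leq C\ell^2B\qquad\text{for real }|\xi|\leq\ell^{-2}.
\]

Let $\xi\sim N(0,\ell^{-6})$, so that $\chi(\vartheta)=Ee^{i\xi\vartheta}$.
Because
$e^{i\xi\vartheta}\phi(x-\vartheta)=e^{i\xi x-\xi^2/2}\phi(x+i\xi-\vartheta)$,
\[
g_H(x)=E\bigl[e^{i\xi x-\xi^2/2}g(x+i\xi)\bigr].
\]
The integrand has modulus at most $1$, and
$P(|\xi|>\ell^{-2})=2\Phi(-\ell)\leq1/p$. This proves (\ref{point}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Let $\delta=\varepsilon/32$ and $h=40\log\ell/(\delta t)$, and write $f=f_G$.
Call $x$ \emph{regular} if $|x|\leq\ell$ and $f(x)\geq p^{\varepsilon/2-1}$.

Step 1: We construct one alternative prior. Let $x_k$ run through the multiples
of $h/2$ in $[-\ell-1,\ell+1]$ at which $f(x_k)\geq p^{8\delta-1}$. Put
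$u_k=U(x_k)-h$. By Lemma \ref{gap},
\begin{equation}\label{uk}
u_k\geq x_k+\delta t-h>x_k .
\end{equation}
By the definition of $U$ there is an $H_k\in\cN(G)$ with $U_{H_k}(x_k)>u_k$, and
hence $T_{H_k}(x_k,u_k)>\gamma$. Choose corresponding measures for the lower
limits. Altogether at most $\ell^2$ measures have been chosen. Let $\bar H$ be
their average, or $G$ if there are none. Define
\[
d\mu=dG+\eta\chi\,d(\bar H-G),\qquad\eta=\ell^{-9},\qquad G^\circ=\mu/\mu(\R).
\]
Since $0\leq\eta\chi\leq1$, the measure $\mu$ is nonnegative and
$d\mu\geq\eta\chi\,d\bar H$. Its convolution with $\phi$ is
$f_\mu=f+\eta\bar g$, where $\bar g$ is an average of functions $g_H$ and so
obeys the bounds of Lemma \ref{local}.

For $|x|\leq\ell^5$ use the first bound in (\ref{hell}) where $f(x)\geq1/p$ and
the second where $f(x)<1/p$. This gives
\[
(\sqrt{f_\mu(x)}-\sqrt{f(x)})^2\leq C(\eta^2\ell^6+\eta\ell^3)/p\leq C\ell^{-6}/p .
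\]
The range $|x|>\ell^5$ contributes at most $p^{-2}$ to the integral of the
left-hand side. Hence $\|\sqrt{f_\mu}-\sqrt f\|_2^2\leq C/(\ell p)$.
Normalizing $\mu$ at most doubles this distance, because
$|\sqrt{\mu(\R)}-1|\leq\|\sqrt{f_\mu}-\sqrt f\|_2$. The squared Hellinger
distance is subadditive over products. Consequently the laws of $X$ under $P_G$
and $P_{G^\circ}$ differ by at most $C\ell^{-1/2}$ in total variation.

Step 2: Let $Q^\circ(\cdot\mid x)$ be the posterior under $G^\circ$. We show
that for every regular $x$ both half-lines
\begin{equation}\label{tails}
[\,U(x-h)-h,\infty)\quad\text{and}\quad(-\infty,L(x+h)+h\,]
\end{equation}
have $Q^\circ(\cdot\mid x)$-probability at least $\ell^6/(pf(x))$.

Take the multiple of $h/2$ that lies in $(x-h,x-h/2]$. By (\ref{smooth}), and
since $e^{ht}$ is a fixed power of $\ell$, it is one of the points $x_k$. By
monotonicity $u_k\geq U(x-h)-h$. For $u_k<\vartheta\leq x_k+2t$ we have
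$\chi(\vartheta)\geq1/2$ and, by (\ref{uk}),
\[
\frac{\phi(x-\vartheta)}{\phi(x_k-\vartheta)}
=\exp\Bigl((x-x_k)(\vartheta-x_k)-\frac{(x-x_k)^2}{2}\Bigr)
\geq e^{h\delta t/2-h^2}\geq\frac{\ell^{20}}{2}.
\]
The values $\vartheta>x_k+2t$ contribute at most $\phi(2t)\leq\gamma/2$ to
$T_{H_k}(x_k,u_k)$. As $\bar H\geq\ell^{-2}H_k$, we get
\[
\int_{(u_k,\infty)}\phi(x-\vartheta)\,d\mu(\vartheta)
\geq\eta\,\ell^{-2}\cdot\frac12\cdot\frac{\ell^{20}}{2}\cdot\frac\gamma2
\geq\frac{c\,\ell^7}{p}.
\]
By (\ref{point}) and regularity, $f_\mu(x)\leq2f(x)$. Dividing by $f_\mu(x)$
proves the claim.

Step 3: Let $J$ be the set of indices $j$ for which $X_j$ is regular and
(\ref{contain}) fails. For $j\in J$ the interval $C_j$ is disjoint from one of
the half-lines (\ref{tails}) with $x=X_j$. By Step 2 and Lemma \ref{bayes} with
$M=\ell$, the event
\begin{equation}\label{few}
\sum_{j\in J}\frac{\ell^6}{pf(X_j)}<\ell
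\end{equation}
fails with $P_{G^\circ}$-probability at most $\alpha/(1-1/p)$. It depends only
on $X$ and the randomization. By Step 1 it therefore fails with
$P_G$-probability at most $\alpha+C\ell^{-1/2}$.

The expected number of $X_j$ in $[-\ell,\ell]$ that are not regular is at most
$2\ell p^{\varepsilon/2}$. By Markov's inequality and Lemma \ref{counts} we may
thus assume, at a further cost of $o(\ell^{-1/2})$ in probability, that this
number is at most $p^\varepsilon$ and that $G\in\hG$. The latter gives (a).

For (b), split $A$ into intervals $A'$ with lengths between $1/\ell$ and
$2/\ell$. Suppose that $A'$ contains a regular point $x$. By (\ref{smooth}),
$f(x)/2\leq f\leq2f(x)$ on $A'$. The interval $A'$ contains a member of $\cA$
of length at least $1/(2\ell)$. Its expected count is at least $pf(x)/(4\ell)$,
which is of larger order than $r^2$. So $G\in\hG$ implies
$N(A')\geq pf(x)/(8\ell)$. By (\ref{few}), the number of $j\in J$ with
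$X_j\in A'$ is at most
\[
2pf(x)/\ell^5\leq16N(A')/\ell^4\leq N(A')/\ell .
\]
Summing over $A'$ and adding the points that are not regular proves (b).

Step 4: If $|X_j|\leq\ell$ and (\ref{contain}) holds, then
$|\bar C_j\setminus C_j|\leq D(X_j)$, where
\[
D(x)=U(x)-U(x-h)+L(x+h)-L(x)+2h .
\]
The functions $U(x)-x$ and $x-L(x)$ take values in $[0,z]$. The laws of $X_1$
and $X_1\pm h$ differ by at most $h$ in total variation, because this is true
conditionally on $\theta_1$. Hence
\[
E_GD(X_1)\leq4h+2zh\leq C\log\ell .
\]
Moreover $0\leq D\leq Ct$, and
$P_G(|X_1|>\ell)\leq G\{|\vartheta|>\ell/2\}+2\Phi(-\ell/2)$. By Chebyshev's
inequality, outside an event of probability $O(\ell^2/p)$, the average of the
$D(X_j)$ is at most $C\log\ell$ and the fraction of $j$ with $|X_j|>\ell$ is at
most $G\{|\vartheta|>\ell/2\}+2/\ell$. By (b), the fraction of $j$ with
$|X_j|\leq\ell$ that violate (\ref{contain}) is at most $2/\ell$. Each index of
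the last two kinds contributes at most $2z$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Here $r=p^{o(1)}$. In (a) and (b) take $G=G_\theta$; by Theorem \ref{valid} it
suffices to bound $C_{\cN(G)}(X_j)$. In all three parts, Markov's inequality
shows that all but $o_P(p)$ of the $X_j$ satisfy $|X_j|\leq m_p'$ for some
$m_p'=o(t)$. The other coordinates contribute $o_P(t)$ to the mean half-length.

Fix $y,u>0$ and let $x_0$ be the largest multiple of $1/p$ not exceeding $yt$.
Suppose that, uniformly in $H\in\cN(G)$,
\begin{equation}\label{kappa}
p\int_{(ut,\infty)}\Phi(\vartheta-x_0)\,dH(\vartheta)\leq p^{\kappa+o(1)},
\qquad\text{where }\kappa<u^2-(y-u)_+^2 .
\end{equation}
For $|x|\leq m_p'$ and $\vartheta>ut$, monotonicity gives
\[
\frac{\phi(x-\vartheta)}{\Phi(\vartheta-x_0)}\leq\frac{\phi(x-ut)}{\Phi(ut-x_0)}
=p^{-u^2+(y-u)_+^2+o(1)} .
\]
Then $T_H(x,ut)\leq\gamma$ for large $p$, and so $U_{\cN(G)}(x)\leq ut$. It
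remains to verify (\ref{kappa}). Note that its left-hand side is at most
$pF_H((x_0,\infty))$.

(a) With $y=1$ we have $pF_G((x_0,\infty))\leq p^{o(1)}$. By (\ref{band}) the
same holds for $H$. So (\ref{kappa}) holds with $\kappa=0$ for every $u>1/2$.

(b) Take $y^2=\max(a,1-2a)$ and
\[
\psi(\vartheta)=\Phi(\vartheta-x_0)-\Phi(-x_0)-e^{-x_0^2/2}(\Phi(\vartheta)-1/2).
\]
The derivative $\phi(\vartheta)e^{-x_0^2/2}(e^{x_0\vartheta}-1)$ has the sign of
$\vartheta$. Hence $0=\psi(0)\leq\psi\leq2$, and $p\int\psi\,dG\leq2p^a$.
Furthermore,
\[
\int\psi\,d(H-G)=(F_H-F_G)((x_0,\infty))-e^{-x_0^2/2}(F_H-F_G)((0,\infty)).
\]
Since $pF_G((x_0,\infty))\leq p^a+p^{1-y^2+o(1)}$ and $(1-y^2)/2\leq a$,
inequality (\ref{band}) yields
\[
p\int\psi\,dH\leq p^{o(1)}\bigl(p^a+p^{(1-y^2)/2}+p^{1/2-y^2}\bigr)\leq p^{a+o(1)} .
\]
For $\vartheta>ut$ and large $p$ we have
$\psi(\vartheta)\geq\Phi(\vartheta-x_0)/2$, because
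$\Phi(ut-x_0)e^{x_0^2/2}\to\infty$. Thus (\ref{kappa}) holds with $\kappa=a$
whenever $u^2-(y-u)_+^2>a$, that is, whenever $u>\rho(a)$.

For the second claim, apply (\ref{band}) to $(x_0,\infty)$ with $y=2$. It gives
$H((2t,\infty))\leq2F_H((x_0,\infty))\leq p^{a-1+o(1)}$. For $x\geq4t$ and
$u>\sqrt a$ it follows that
\[
\int_{|\vartheta-x|>ut}\phi(x-\vartheta)\,dH(\vartheta)
\leq p^{a-1+o(1)}\phi(ut)+\phi(2t)\leq\gamma .
\]
Both limits are therefore within $ut$ of $x$. The case $x\leq-4t$ is symmetric.

(c) Let $G=N(0,\tau^2)$ and $u_0=\tau/\sqrt{1+\tau^2}$, and take $y=1/u_0$. Then
$pF_G((x_0,\infty))=p^{\kappa+o(1)}$ with $\kappa=1-\tau^{-2}\geq0$. As
$u_0^2-(y-u_0)^2=\kappa$, condition (\ref{kappa}) holds for every $u>u_0$ by
(\ref{band}). Conversely, $G\in\cN(G)$, and integration over $(ut,ut+1]$ shows
that $T_G(x,ut)\geq p^{-u^2/u_0^2+o(1)}$ for $|x|\leq m_p'$. This exceeds
$\gamma$ if $0<u<u_0$. For a Laplace distribution the same integration gives
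$T_G(x,ut)\geq p^{-u^2+o(1)}$, which exceeds $\gamma$ for all $0<u<1$. The upper
bound in this case is $z/t\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
(a) Put $b=(1/2-\varepsilon)t$ and $w=p^{-3/4}$. Consider the prior that moves
each $\theta_j$ independently to $\theta_j+b$ or $\theta_j-b$, with probability
$w/2$ each. The chi-square divergence of the resulting law of $X_j$ from
$N(\theta_j,1)$ is $w^2(\cosh b^2-1)=o(1/p)$. So the resulting law of $X$ is
within $o(1)$ of $P_\theta$ in total variation.

If $|X_j-\theta_j|\leq\log\ell$, each of the points $\theta_j\pm b$ has
posterior probability at least $p^{-3/4-(1/2-\varepsilon)^2-o(1)}$, which is of
larger order than $1/p$. By Lemma \ref{bayes}, the event that at least
$\varepsilon p/2$ such intervals omit one of the two points has probability at
most $\alpha+o(1)$. The same is then true under $P_\theta$. Under $P_\theta$
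only $o_P(p)$ indices have $|X_j-\theta_j|>\log\ell$. None of these bounds
depends on $\theta$.

(b) Put $b=(\sqrt a-\varepsilon)t$. Let $G$ give mass $p^{a-1}/4$ to each of
$\pm b$ and the remaining mass to $0$. If $|X_j|\leq\log\ell$, each of $\pm b$
has posterior probability at least $p^{a-1-(\sqrt a-\varepsilon)^2-o(1)}$, again
of larger order than $1/p$. As in (a), the asserted event has $P_G$-probability
at least $1-\alpha-o(1)$. With probability tending to one, $\theta$ has at most
$p^a$ nonzero coordinates. Some such $\theta$ therefore has the stated property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reflect}]
Write $X=\theta+\Gamma^{1/2}W$ with $W$ standard normal, and put
\[
\Delta(W)=\max_j(2\theta_j-X_j)-\max_jX_j .
\]
The rows of $\Gamma^{1/2}$ are unit vectors, so $\Delta$ is Lipschitz with
constant $2$. It is also odd, so $P(\Delta\leq0)\geq1/2$. The Gaussian
isoperimetric inequality (Borell (1975)) states that the $b$-neighborhood of a
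set of standard Gaussian measure at least $1/2$ has measure at least $\Phi(b)$.
Hence
\begin{equation}\label{iso}
P(\Delta>2b)\leq\Phi(-b)\qquad\text{for all }b\geq0 .
\end{equation}
If $\Delta\leq2z_0$, then every $\theta_j$ is at most its upper limit in
(\ref{mid}). The upper limits thus fail with probability at most $\alpha/2$, and
so do the lower limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unknown}]
(a) Put $q=\sigma/\hat\sigma$. Given $q$ we have
$\tilde X\sim N(q\theta,q^2\Gamma)$, and $\beta_j\in\hat\sigma v_j\tilde C_j$
means $q\theta_j\in\tilde C_j$. The Kullback--Leibler divergence of this law
from $N(q\theta,\Gamma)$ is $p(q^2-1-\log q^2)/2=O_P(p/\nu)$. Its distribution
does not depend on $\beta$, $\sigma$ or the design. By Pinsker's inequality the
expected total variation distance tends to zero. Now apply Theorems \ref{valid}
and \ref{length} at the parameter $q\theta$. The latter holds along every
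sequence satisfying its assumptions, hence uniformly, and for $q\leq2$ the
vector $q\theta$ satisfies these assumptions with $2m_p$ in place of $m_p$.

(b) Let $t_0$ be the Student quantile. The upper limits fail only if
$\Delta>2t_0\hat\sigma/\sigma$. Since $\hat\sigma$ is independent of $X$,
inequality (\ref{iso}) bounds the probability of this event by
$E\Phi(-t_0\hat\sigma/\sigma)=\alpha/2$. The lower limits are treated in the
same way.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Armstrong, T. B., Koles\'{a}r, M. and Plagborg-M{\o}ller, M. (2022). Robust
empirical Bayes confidence intervals. \emph{Econometrica} 90, 2567--2602.
\item Benjamini, Y. and Stark, P. B. (1996). Nonequivariant simultaneous
confidence intervals less likely to contain zero. \emph{J. Amer. Statist.
Assoc.} 91, 329--337.
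\item Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence
set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89, 1012--1016.
\item Berk, R., Brown, L., Buja, A., Zhang, K. and Zhao, L. (2013). Valid
post-selection inference. \emph{Ann. Statist.} 41, 802--837.
\item Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.} 30, 207--216.
\item Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional
linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45,
615--646.
\item Cai, T. T., Low, M. and Ma, Z. (2014). Adaptive confidence bands for
nonparametric regression functions. \emph{J. Amer. Statist. Assoc.} 109,
1054--1070.
\item Casella, G. and Hwang, J. T. G. (2012). Shrinkage confidence procedures.
\emph{Statist. Sci.} 27, 51--60.
\item Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"{o}lder and
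reverse H\"{o}lder inequalities for Gaussian random vectors. \emph{Adv. Math.}
280, 643--689.
\item Donoho, D. L. (1988). One-sided inference about functionals of a density.
\emph{Ann. Statist.} 16, 1390--1420.
\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse
heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.
\item Genovese, C. and Wasserman, L. (2008). Adaptive confidence bands.
\emph{Ann. Statist.} 36, 875--905.
\item Ignatiadis, N. and Wager, S. (2022). Confidence intervals for
nonparametric empirical Bayes analysis. \emph{J. Amer. Statist. Assoc.} 117,
1149--1166.
\item Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to
infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.
\item Joshi, V. M. (1969). Admissibility of the usual confidence sets for the
mean of a univariate or bivariate normal population. \emph{Ann. Math. Statist.}
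40, 1042--1067.
\item Low, M. G. (1997). On nonparametric confidence intervals. \emph{Ann.
Statist.} 25, 2547--2554.
\item Morris, C. N. (1983). Parametric empirical Bayes inference: theory and
applications. \emph{J. Amer. Statist. Assoc.} 78, 47--55.
\item P\"{o}tscher, B. M. (2009). Confidence sets based on sparse estimators are
necessarily large. \emph{Sankhy\={a} A} 71, 1--18.
\item P\"{o}tscher, B. M. and Schneider, U. (2010). Confidence sets based on
penalized maximum likelihood estimators in Gaussian regression. \emph{Electron.
J. Stat.} 4, 334--360.
\item Qiu, J. and Hwang, J. T. G. (2007). Sharp simultaneous confidence
intervals for the means of selected populations with application to microarray
data analysis. \emph{Biometrics} 63, 767--776.
\item Ransford, T. (1995). \emph{Potential Theory in the Complex Plane}.
Cambridge University Press.
\item Robbins, H. (1951). Asymptotically subminimax solutions of compound
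statistical decision problems. \emph{Proc. Second Berkeley Symp. Math. Statist.
Probab.}, 131--148.
\item \v{S}id\'{a}k, Z. (1967). Rectangular confidence regions for the means of
multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 626--633.
\item Yu, C. and Hoff, P. D. (2018). Adaptive multigroup confidence intervals
with constant coverage. \emph{Biometrika} 105, 319--335.
\item Zrnic, T. and Fithian, W. (2024). Locally simultaneous inference.
\emph{Ann. Statist.} 52, 1227--1253.
\end{list}

\end{document}
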